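\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\Sym{\mathfrak{S}}
\def\PP{\mathbf{P}}
\def\QQ{\mathbf{Q}}
\def\EE{\mathbf{E}}
\def\FF{\mathcal{F}}
\def\eps{\varepsilon}
\def\fix{\mathop{\rm fix}\nolimits}
\def\cyc{\mathop{\rm cyc}\nolimits}

\title[Fixed Points of Pattern-Avoiding Permutations]
{Fixed Points and Asymptotic Freeness of Pattern-Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a random permutation of length $n$ avoiding a pattern $\tau$
has $o(n)$ fixed points and $o(n)$ cycles, outside an event of exponentially
small probability. The same holds for every reduced word in independent
pattern-avoiding permutations, even when arbitrary fixed permutations are
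inserted between the letters. In particular, such permutations are
asymptotically free. The results apply to all patterns of length three or
four, including $1324$, to all monotone and all simple patterns, and to about
sixty percent of the patterns of any large length. They do not require the
number of $\tau$-avoiding permutations, or its growth rate, to be known.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym_n$ be the group of permutations of $[n]=\{1,2,\dots,n\}$. For
$\sigma\in\Sym_n$ let $\fix\sigma$ and $\cyc\sigma$ be the numbers of fixed
points and of cycles. We identify $\sigma$ with its set of \emph{points}
$p=(x_p,y_p)$, where $x_p$ is the \emph{position} and $y_p=\sigma(x_p)$ the
\emph{value}. We say that $\sigma$ \emph{avoids} the pattern $\tau\in\Sym_k$
if no $k$ of its points are in the same relative order as those of $\tau$.
Let $\Sym_n(\tau)$ be the set of these permutations and $s_n=|\Sym_n(\tau)|$.
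By \cite{MT,Ar} the \emph{Stanley--Wilf limit} $L=\lim s_n^{1/n}$ exists and
is finite, and
\begin{equation}\label{e-SW}
s_n\le L^n,\qquad s_n=L^ne^{-o(n)}.
\end{equation}
For $k\ge3$ we have $L\ge4$.

The \emph{sum} $\alpha\oplus\beta$ and the \emph{skew sum}
$\alpha\ominus\beta$ are obtained by placing $\beta$ to the northeast and to
the southeast of $\alpha$, respectively. A permutation is
\emph{sum-indecomposable} (\emph{skew-indecomposable}) if it is not a sum
(skew sum) of two nonempty permutations. An \emph{increasing}
(\emph{decreasing}) \emph{bond} of $\tau$ is a pair of consecutive points with
$\tau(i+1)-\tau(i)$ equal to $1$ (to $-1$). Call a pattern $\tau$ of length
at least three \emph{tame} if both of the following hold.
\begin{enumerate}
\item[(a)] It has no increasing bond, or it has no decreasing bond, or it is
one of $1243$, $2134$, $3421$, $4312$.
\item[(b)] It is monotone, or else neither it nor its reverse has the form
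$1\ominus\gamma_1\ominus\gamma_2\ominus1$ with $\gamma_1,\gamma_2$ nonempty.
\end{enumerate}
All patterns of length three or four are tame. So are all longer monotone
patterns and all longer simple ones (those with no nontrivial interval).
Condition (b) excludes at most $2(k-2)!$ patterns of length $k$. A random
permutation has no increasing bond with limiting probability $e^{-1}$, and no
bond at all with limiting probability $e^{-2}$ \cite{Ka}. Hence the proportion
of tame patterns tends to $2e^{-1}-e^{-2}=0.600\dots$. We prove two theorems.

\begin{thm}\label{t-cyc}
Let $\tau$ be tame and let $\sigma$ be uniform on $\Sym_n(\tau)$. For every
$\eps>0$ there is $c>0$ such that, for all large $n$,
$$
\PP(\fix\sigma\ge\eps n)\le\PP(\cyc\sigma\ge\eps n)\le e^{-cn}.
$$
Equivalently, the $\tau$-avoiding permutations with at least $\eps n$ cycles
have upper growth rate strictly smaller than $L$.
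\end{thm}

\medskip
\noindent{\bf Example.} The sums of copies of $1$ and $21$ avoid $321$ and
have at least $n/2$ cycles, so the decay cannot be faster than exponential.
The theorem does not extend to pairs of patterns: every permutation avoiding
both $231$ and $312$ is an involution.

\medskip
Now let $\sigma_1,\dots,\sigma_r$ be independent, with $\sigma_s$ uniform on
$\Sym_n(\tau_s)$. A \emph{word of length $\ell$} is a product
\begin{equation}\label{e-word}
w=\pi_\ell\,\omega_\ell\cdots\pi_2\,\omega_2\,\pi_1\,\omega_1,
\end{equation}
where each \emph{letter} $\omega_i$ is one of the symbols $\sigma_s^{\pm1}$
and the \emph{constants} $\pi_i\in\Sym_n$ are not random. The word is
\emph{reduced} if $\omega_i$ and $\omega_{i+1}$ are never inverse symbols,
whatever the constant between them.

\begin{thm}\label{t-word}
Let $\tau_1,\dots,\tau_r$ be tame. For all $\ell\ge1$ and $\eps>0$ there are
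$c>0$ and $n_0$ such that
$$
\PP(\fix w\ge\eps n)\le e^{-cn}
$$
for all $n\ge n_0$ and all reduced words $w$ of length $\ell$, with arbitrary
constants.
\end{thm}

\medskip
\noindent{\bf Example.} A typical $321$-avoiding permutation moves its points
by a distance of order $\sqrt n$ only, so it lies close to the identity.
Nevertheless, the commutator of two independent ones fixes $o(n)$ points. The
same is true of two independent $1324$-avoiding permutations, although the
Stanley--Wilf limit of $1324$ is unknown.

\medskip
Theorem \ref{t-cyc} follows from Theorem \ref{t-word}, because for every
$\ell$ we have
$$
\cyc\sigma\le n/\ell+\fix\sigma+\fix\sigma^2+\cdots+\fix\sigma^\ell .
$$

The effect of a condition on the one-line form upon the fixed points is well
understood when the condition prescribes the descent set. Gessel and
Reutenauer \cite{GR} gave a formula for every cycle type, Stanley \cite{St}
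treated alternating permutations, and Han and Xin \cite{HX}, whose paper is
our starting point, studied the extremal numbers of fixed points in an
arbitrary descent class.

No such formula is available for pattern avoidance. Fixed points have been
counted for patterns of length three \cite{RSZ,El}, and their asymptotic
behavior for these patterns is described in \cite{MP,HRS1}. For monotone
patterns a scaling limit of the permutation is known \cite{HRS2}, and
involutions are treated in \cite{PR}. These results rest on exact formulas or
explicit encodings. Open problems on pattern-avoiding cycles and derangements
are collected in \cite{BC,Va}. As far as we know, even the estimate
$\fix\sigma=o(n)$ was not available outside the few classes that have such an
encoding.

Nica \cite{Ni} proved that independent uniform elements of $\Sym_n$ are
asymptotically free. The first of the next two corollaries extends his
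conclusion to $\Sym_n(\tau)$, a set of only exponential size.

\begin{cor}\label{c-free}
Let $U_1,\dots,U_r$ be the permutation matrices of
$\sigma_1,\dots,\sigma_r$, the patterns being tame. Almost surely they are
asymptotically free Haar unitaries: the normalized trace of every nonempty
reduced word in the $U_s^{\pm1}$ tends to $0$. In particular, the empirical
eigenvalue distribution of $\sum_s(U_s+U_s^{-1})$ converges almost surely to
the spectral measure of the $2r$-regular tree.
\end{cor}

\begin{cor}\label{c-agree}
Let $\tau$ be tame and $\eps>0$. There is $\delta>0$ such that, for large $n$
and every $\pi\in\Sym_n$, at most $(L-\delta)^n$ elements of $\Sym_n(\tau)$
agree with $\pi$ in $\eps n$ or more positions.
\end{cor}

Corollary \ref{c-free} follows from the Borel--Cantelli lemma and the method
of moments, since the trace of a permutation matrix is its number of fixed
points. Corollary \ref{c-agree} is the case $w=\pi^{-1}\sigma$.

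Section \ref{s-skel} shows that the lengths of the monotone runs of $\sigma$
behave as independent variables. Section \ref{s-near} proves that $\sigma$
has few subsets that are nearly intervals. Section \ref{s-diag} deduces that
few pairs of nearby points lie on a common diagonal. In Section \ref{s-word}
we prove Theorem \ref{t-word} by sliding pieces of $\sigma$. Section
\ref{s-rem} discusses the limits of the method.

Several ideas come from earlier work. Counting marked objects in two ways
goes back to Kesten's pattern theorem \cite{Ke}, which Atapour and Madras
\cite{AM} adapted to pattern-avoiding permutations. The first case of
Proposition \ref{p-sum} is essentially due to B\'ona \cite{Bo}. Its last case
uses the staircases and the concatenation that Bevan, Brignall, Elvey Price
and Pantone \cite{BBEP} introduced for $1324$.

\section{Skeletons and run lengths}\label{s-skel}

Until Section \ref{s-word} we fix a tame pattern $\tau\in\Sym_k$, and $\PP$ is
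the uniform measure on $\Sym_n(\tau)$. An event is \emph{rare} if its
probability is at most $e^{-cn}$ for all $n\ge n_0$. Here $c>0$ and $n_0$
depend only on the patterns and on the numerical parameters fixed so far. We
use two standard results.

\smallskip
\noindent\emph{The Marcus--Tardos theorem} \cite{MT}. There is a constant
$c_\tau$ such that an $N\times N$ matrix of zeros and ones has at most
$c_\tau N$ ones, unless some $k$ of its ones, in distinct rows and columns,
form the pattern $\tau$.

\smallskip
\noindent\emph{McDiarmid's inequality} \cite{McD}. Let $Y$ be a function of at
most $n$ independent variables, such that changing one variable changes $Y$ by
at most $\Delta$. Then $Y$ exceeds its mean by $u>0$ with probability at most
$\exp(-2u^2/(n\Delta^2))$.

\smallskip
A \emph{run} is a monotone set of points whose positions are consecutive and
whose values are consecutive. A \emph{skeleton} is a permutation $\rho$ of
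length $m\ge1$ in which each point is declared increasing or decreasing. For
positive integers $\lambda=(\lambda_1,\dots,\lambda_m)$, let $\rho[\lambda]$
be obtained by replacing the $i$-th point of $\rho$ with a run of length
$\lambda_i$ in the declared direction.

\begin{prop}\label{p-skel}
There is a set of skeletons such that $(\rho,\lambda)\mapsto\rho[\lambda]$,
with $\rho$ in this set and $\lambda$ arbitrary, is a bijection onto the
nonempty $\tau$-avoiding permutations.
\end{prop}

\begin{proof}
Suppose that $\tau$ has no increasing bond. Take the $\tau$-avoiding
permutations without increasing bonds, with all points declared increasing. An
occurrence of $\tau$ uses at most one point of an increasing run, so
$\rho[\lambda]$ avoids $\tau$. Contracting the maximal increasing runs gives
the inverse map. The case with no decreasing bond is symmetric.

By the symmetries of the square it remains to treat $\tau=1243$. Call a point
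\emph{low} if no point lies to its southwest, and \emph{high} otherwise. A
permutation avoids $1243$ if and only if its high points avoid $132$. Take the
$1243$-avoiding permutations that have no decreasing bond of low points and no
increasing bond of high points. Declare the low points decreasing and the high
points increasing. The low points of $\rho[\lambda]$ are then exactly those
coming from low points of $\rho$. As $132$ has no increasing bond,
$\rho[\lambda]$ avoids $1243$. The inverse map contracts the maximal
decreasing runs of low points and the maximal increasing runs of high points.
\end{proof}

\noindent{\bf Example.} For $\tau=321$ the permutation $346125$ has skeleton
$2413$ and run lengths $(2,1,2,1)$.

\medskip
From now on the \emph{runs of} $\sigma=\rho[\lambda]$ are the $m$ runs given by
Proposition \ref{p-skel}.

\begin{prop}\label{p-sum}
The sum $A=\sum_{n\ge1}s_nL^{-n}$ is finite.
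\end{prop}

\begin{proof}
The numbers $s_n$ are invariant under reversing or inverting $\tau$. Reversing
if necessary, assume that $\tau$ is sum-indecomposable. Then sums of
$\tau$-avoiding permutations avoid $\tau$.

Suppose first that $\tau(1)\ne k$. If $\pi$ avoids $\tau$, then $1\ominus\pi$
avoids $\tau$ and is sum-indecomposable. Put $S(z)=\sum_{n\ge0}s_nz^n$. Sums
of permutations of this form give $\sum_j(zS(z))^j\le S(z)<\infty$ for
$0<z<1/L$. Thus $zS(z)<1$, and $S(1/L)\le L$. The case $\tau(k)\ne1$ follows
by inversion.

If $\tau$ is monotone, then $s_nL^{-n}=O(n^{-k(k-2)/2})$ by Regev's theorem
\cite{Re}, and the exponent $k(k-2)/2$ is at least $3/2$.

By (b), the remaining case is $\tau=1\ominus\gamma\ominus1$ with $\gamma$
nonempty and skew-indecomposable. Consider a $\tau$-avoiding permutation whose
points are partitioned into \emph{cells} $C_1,C_2,\dots$, and write
$P_i=C_i\cup C_{i+1}\cup\cdots$. We call it a \emph{staircase} if the odd
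cells avoid $1\ominus\gamma$, the even cells avoid $\gamma\ominus1$, and for
all $i$
\begin{equation}\label{e-stair}
C_1\cup\dots\cup C_i\text{ lies }
\begin{cases}
\text{to the left of }P_{i+1},&\text{if $i$ is odd,}\\
\text{below }P_{i+1},&\text{if $i$ is even.}
\end{cases}
\end{equation}
The \emph{strip} $i$ is $C_i\cup C_{i+1}$, with $C_0$ empty. For odd $i$ it
occupies an interval of values and is ordered by value. For even $i$ it
occupies an interval of positions and is ordered by position. A staircase is
\emph{rooted} if $|C_1|=1$ and each nonempty strip $i\ge1$ begins with a point
of $C_i$.

\smallskip
\emph{Step 1. If $\pi$ avoids $\tau$, then $1\oplus1\oplus\pi$ can be made
into a rooted staircase with at most $|\pi|+2$ nonempty cells.} Let $C_1$
consist of the first point. For even $i$, list the remaining points $P_i$ by
value, and let $C_i$ be the longest initial segment avoiding
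$\gamma\ominus1$. For odd $i\ge3$, list them by position, and let $C_i$ be the
longest initial segment avoiding $1\ominus\gamma$. Each cell is nonempty until
the points are exhausted.

We check \eqref{e-stair} by induction, the case $i=1$ being clear. Let $i$ be
even, and let $p$ be the lowest point of $P_{i+1}$. The cell $C_i$ lies below
$p$ by construction, and $C_1,\dots,C_{i-2}$ lie below $p$ by induction. The
point $p$ is the highest point of an occurrence of $\gamma\ominus1$ in
$C_i\cup\{p\}$. The cell $C_{i-1}$ lies to the left of this occurrence, so a
point of $C_{i-1}$ above $p$ would complete $\tau$. This proves
\eqref{e-stair} for even $i$, and the case of odd $i$ is symmetric.

The last point of the same occurrence is in $C_i$ and lies to the right of
$p$. By \eqref{e-stair} for $i+1$, it follows that $p\notin P_{i+2}$. So strip
$i+1$ begins with a point of $C_{i+1}$, and again odd $i\ge3$ is symmetric.
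Strips $1$ and $2$ begin with the first and the second point, which lie in
$C_1$ and $C_2$.

\smallskip
\emph{Step 2. Staircases can be multiplied.} Given $M$ staircases, merge their
cells with equal indices. In every strip put the points of the first factor
first, then those of the second, and so on. Each new cell is a sum of old
cells, so it avoids the required pattern.

Suppose that the product contains $\tau$, and let $p$ and $q$ be the first and
last points of an occurrence. As $q$ is southeast of $p$, they lie in a common
strip, which then contains the whole occurrence. Suppose the strip is ordered
by value, the other case being symmetric. The points $p$ and $q$ cannot come
from the same factor, since that factor would contain $\tau$. So $p$ comes
from a later factor than $q$. Since $p$ is to the left of $q$, it lies in the
odd cell of the strip, and $q$ in the even cell. Every other point of the
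occurrence lies between $p$ and $q$ in both coordinates. It therefore shares
both its cell and its factor with $p$ or with $q$, and these two groups of
points form a skew sum. As $\gamma$ is skew-indecomposable, the odd cell
contains $1\ominus\gamma$ or the even cell contains $\gamma\ominus1$. This is
a contradiction, so the product is a staircase.

\smallskip
\emph{Step 3. A product of rooted staircases determines its factors.} The
$t$-th point of $C_1$ comes from the $t$-th factor. A point of $C_{i+1}$ comes
from the same factor as the nearest point of $C_i$ preceding it in strip $i$.

\smallskip
Now multiply $M$ of the staircases of Step 1, each with $|\pi|\le N$. The
product has at most $N+2$ nonempty cells and at most $M(N+2)$ points. By
\eqref{e-stair}, it is determined by the underlying permutation and the cell
sizes. Hence \eqref{e-SW} gives
$$
\Bigl(\sum_{j\le N}s_jL^{-j-2}\Bigr)^M
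\le\sum_{n\le M(N+2)}(n+1)^{N+2}s_nL^{-n}\le\bigl(M(N+2)+1\bigr)^{N+3}.
$$
Take $M$-th roots and let $M\to\infty$. The sum on the left is at most $1$ for
every $N$, so $A\le L^2$.
\end{proof}

We can now define a probability measure on all nonempty $\tau$-avoiding
permutations by $\QQ(\sigma)=L^{-|\sigma|}/A$. By Proposition \ref{p-skel},
given the skeleton $\rho$, the run lengths are independent and geometric:
\begin{equation}\label{e-geom}
\QQ(\lambda_i=j\mid\rho)=(L-1)L^{-j}\quad(j\ge1),
\qquad \EE_\QQ\,2^{\lambda_i}=\frac{2(L-1)}{L-2}\le3.
\end{equation}

\begin{lem}\label{l-transfer}
Let $E_n\subseteq\Sym_n(\tau)$ and $c>0$. Suppose that, for large $n$, we have
$\QQ(E_n\mid\rho)\le e^{-cn}$ for all skeletons $\rho$ of length at most $n$.
Then $E_n$ is rare.
\end{lem}

\begin{proof}
We have $\PP(E_n)=AL^n\,\QQ(E_n)/s_n$, and \eqref{e-SW} applies.
\end{proof}

\section{Permutations with many near-intervals}\label{s-near}

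Let $p$ and $q$ be points of $\sigma$ with $x_p<x_q$. Let $I(p,q)$ be the set
of points whose position lies between $x_p$ and $x_q$. Let $J(p,q)$ be the set
of points whose value lies between $y_p$ and $y_q$. In both sets $q$ is
included and $p$ is not. The \emph{box} of the pair is $I(p,q)\cap J(p,q)$.
The points of $I(p,q)\setminus J(p,q)$ are its \emph{column intruders}, and
those of $J(p,q)\setminus I(p,q)$ its \emph{row intruders}. Let $d(p,q)$ be
the total number of intruders. When $d(p,q)$ is small, the box is nearly an
interval of $\sigma$.

\begin{prop}\label{p-near}
Let $H\ge1$ and $0<\eps<1$. For every sufficiently large $W$, it is rare that
$\sigma$ has more than $\eps Wn$ pairs $(p,q)$ with $0<x_q-x_p\le W$ and
$d(p,q)\le H$.
\end{prop}

We first bound the number of ways in which an intruder can meet a box. A new
point can be added to a permutation $\alpha$ at the top or at the bottom, in
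one of the $|\alpha|+1$ gaps between positions. It can also be added at the
left or at the right, in one of the gaps between values. Let $a(\alpha)-1$ be
the total number of these insertions for which the result avoids $\tau$.

\begin{lem}\label{l-active}
For every $t\ge1$ the sum $\sum_\alpha a(\alpha)^tL^{-|\alpha|}$, over all
nonempty $\tau$-avoiding $\alpha$, is finite.
\end{lem}

\begin{proof}
By symmetry it suffices to prove this with $a(\alpha)$ replaced by the number
$b(\alpha)$ of allowed insertions at the top. Choose a multiset of $t$ allowed
gaps and insert $t$ new points there, above $\alpha$. Arrange them increasingly
if $k$ precedes $k-1$ in $\tau$, and decreasingly otherwise.

An occurrence of $\tau$ cannot use exactly one new point, since the gaps are
allowed. It cannot use two or more, since its two highest points would be in
the wrong order. Therefore
$$
\sum_{|\alpha|=m}\frac{b(\alpha)^t}{t!}
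\le\sum_{|\alpha|=m}\binom{b(\alpha)+t-1}{t}\le s_{m+t}.
$$
Multiply by $L^{-m}$, sum over $m$, and apply Proposition \ref{p-sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-near}]
Take $W\ge H$. Call $\sigma$ \emph{bad} if it has more than $\eps Wn$ such
pairs, and call $q$ a \emph{partner} of $p$ if $(p,q)$ is one of them. We mark
each bad permutation in many ways, and then bound the number of marked
permutations.

In a bad permutation, at least $\eps n/2$ points $p$ have at least $\eps W/2$
partners. Fix such a point. At least half of its partners lie on the same side
of it, above or below. Let $q'$ and $q$ be two of these, with $q'$ to the left
of $q$. If $q'$ is farther from $p$ in value than $q$ is, then $q'$ is an
intruder of $(p,q)$. So each $q$ has at most $H$ such $q'$. Choosing partners
greedily from right to left, we obtain a monotone \emph{chain}
$p=q_0,q_1,\dots,q_N$, where
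$$
N\ge\kappa W,\qquad \kappa=\frac{\eps}{4(H+1)}.
$$
We call $p$ its \emph{root}. The chain stays within $W$ of the root in
position, and within $W+H\le2W$ in value. For $0<i<i'$ we have
$I(q_i,q_{i'})=I(p,q_{i'})\setminus I(p,q_i)$, and likewise for $J$. Thus any
two points of the chain have at most $2H$ intruders.

At most $12W$ points are within $W$ of a given root in position or within $4W$
of it in value. So we can choose $g=\lceil\eps n/(24W)\rceil$ chains whose
ranges of positions are disjoint and whose ranges of values are disjoint. Put
$$
C=1+(2H+1)^2\sum_\alpha a(\alpha)^{2H}L^{-|\alpha|},
\qquad j=\lfloor\kappa W/(2C)\rfloor .
$$
The number $C$ is finite by Lemma \ref{l-active}, and $j\ge1$ for large $W$.

In each of the $g$ chains select $j$ points other than the root. Together with
the root they delimit $j$ consecutive boxes. The \emph{marked permutation}
consists of $\sigma$, the $g$ roots, the directions of their chains, and these
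$gj$ boxes. The selected points are the last points of the boxes, so distinct
selections give distinct markings. Since
$\binom Nj\ge(\kappa W/j)^j\ge(2C)^j$, each bad permutation has at least
$(2C)^{gj}$ markings.

To encode a marked permutation, delete the points in its boxes. What remains
is a $\tau$-avoiding permutation $\sigma^\circ$ containing the roots. It also
contains all the intruders, since the boxes have disjoint ranges. Record
$\sigma^\circ$, the roots as points of $\sigma^\circ$, and the directions. For
each box record its pattern $\alpha$, its numbers of column and row intruders,
and the gap of $\alpha$ met by each intruder, in order. A box together with one
intruder avoids $\tau$, so there are at most $a(\alpha)$ possibilities for each
intruder. This gives at most $(2H+1)^2a(\alpha)^{2H}$ possibilities for a box
with pattern $\alpha$.

These data determine the marked permutation. Indeed, in $\sigma^\circ$ the
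column intruders of the successive boxes of a chain are the points that follow
the root immediately in position. The row intruders are those that follow it
immediately in value, in the recorded direction. So the boxes can be put back.

For given patterns of the boxes there are at most $L^{n-\sum|\alpha|}$ choices
of $\sigma^\circ$. Hence there are at most $\binom ng2^gL^nC^{gj}$ marked
permutations. The number of bad permutations is therefore at most
$$
\binom ng2^g\,2^{-gj}L^n\le\Bigl(\frac{48eW}{\eps}\,2^{-j}\Bigr)^gL^n .
$$
As $j$ grows linearly with $W$, this is at most $2^{-g}L^n$ for large $W$. The
proposition follows from \eqref{e-SW}.
\end{proof}

\section{Permutations with many diagonal pairs}\label{s-diag}

Two points $p,q$ form a \emph{diagonal pair of width} $x_q-x_p$ if
$x_q-x_p=|y_q-y_p|>0$. Let $D_T(\sigma)$ be the number of diagonal pairs of
width at most $T$, so that $D_T\le Tn$. Any two fixed points form a diagonal
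pair, so the next statement already contains the bound on $\fix\sigma$.

\begin{prop}\label{p-diag}
Let $0<\eps<1$. For every sufficiently large $T$, it is rare that
$D_T>\eps Tn$.
\end{prop}

\begin{proof}
Let $Z$ be the number of diagonal pairs of width at most $T$ with $d(p,q)>H$.
We shall find $H\ge1$, independent of $T$, such that $Z>\eps Tn/2$ is rare for
every $T$. Proposition \ref{p-near}, with $W=T$ and $\eps/2$ in place of
$\eps$, then takes care of the other pairs.

Fix a skeleton $\rho$ of length at most $n$, and work under
$\QQ(\,\cdot\mid\rho)$. Two points of the same run have no intruder. Hence
$Z=\sum Z_{ab}$, where $Z_{ab}$ counts the pairs with $p$ in run $a$ and $q$
in run $b$, and the sum is over $a<b\le a+T$. Let $X$ be the set of runs lying
between runs $a$ and $b$ in position only, and $Y$ the set of those lying
between them in value only.

Fix $\lambda_a$, $\lambda_b$ and the ranks of $p$ and $q$ in their runs. The
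pair is then diagonal if and only if
$$
\sum_{i\in X}\lambda_i-\sum_{i\in Y}\lambda_i
$$
takes one prescribed value. The largest point mass of a sum of $N$ independent
variables with law \eqref{e-geom} tends to $0$ as $N\to\infty$. Also
$\EE\lambda_a\lambda_b$ is a finite constant. So there is $N_0$, depending only
on $\eps$ and $L$, such that $\EE Z_{ab}\le\eps/4$ whenever $|X|+|Y|\ge N_0$.

Suppose instead that $|X|+|Y|<N_0$. We have $Z_{ab}\le\lambda_a\lambda_b$, and
$Z_{ab}=0$ unless
$$
\lambda_a+\lambda_b+\sum_{i\in X\cup Y}\lambda_i>H .
$$
This sum has at most $N_0+1$ terms. By dominated convergence we can choose $H$,
depending only on $\eps$ and $L$, so that again $\EE Z_{ab}\le\eps/4$. In all,
$\EE Z\le\eps Tn/4$.

Now change one length $\lambda_i$. This affects only the pairs whose range of
positions or of values meets run $i$. If such a pair is counted by $Z$, one of
its points is outside the run and within $T$ of it, in position or in value.
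There are at most $4T$ such points, and each belongs to at most $2T$ pairs. So
$Z$ changes by at most $8T^2$. McDiarmid's inequality gives
$$
\QQ(Z>\eps Tn/2\mid\rho)\le\exp\bigl(-\eps^2n/(512T^2)\bigr),
$$
and Lemma \ref{l-transfer} completes the proof.
\end{proof}

\section{Words with many fixed points}\label{s-word}

We prove Theorem \ref{t-word} by induction on $\ell$. Let $w$ be a reduced word
\eqref{e-word}, and assume the theorem for all shorter words. None of the
bounds below depends on the constants $\pi_i$.

A fixed point $u_1$ of $w$ gives a \emph{closed path}
$$
v_i=\omega_i(u_i),\qquad u_{i+1}=\pi_i(v_i)\quad(1\le i\le\ell),
\qquad u_{\ell+1}=u_1.
$$
Put $f=\min(2,\ell)$. Let $\sigma$ be the permutation $\sigma_s$ for which
$\omega_f=\sigma_s^{\pm1}$, and let $\tau=\tau_s$. Step $i$ \emph{uses} the
point $(u_i,v_i)$ of $\sigma$ if $\omega_i=\sigma$, and the point $(v_i,u_i)$
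if $\omega_i=\sigma^{-1}$. The point used by step $f$ is the \emph{pivot}; it
determines the path. The path is \emph{$R$-separated} if every point of
$\sigma$ used by another step is at distance at least $R$ from the pivot, both
in position and in value.

\begin{lem}\label{l-sep}
For all $R\ge1$ and $\eps>0$, it is rare that more than $\eps n$ closed paths
are not $R$-separated.
\end{lem}

\begin{proof}
Suppose that step $i\ne f$ violates the condition. If $\omega_i=\omega_f$, then
$|u_i-u_f|<R$ or $|v_i-v_f|<R$. The two numbers concerned are joined by a
portion of $w$ with $|i-f|$ letters.

If $\omega_i=\omega_f^{-1}$, then $|i-f|\ge2$ because $w$ is reduced, so $f=2$
and $i\ge4$. In this case $|u_i-v_f|<R$ or $|v_i-u_f|<R$. The two numbers are
joined by a portion with $i-3$ or $i-1$ letters.

In all cases the path contains a number $z$ with $|w'(z)-z|<R$, where $w'$ is a
portion of $w$ having at least one and at most $\ell-1$ letters. Let $\zeta$ be
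the cycle $(1\,2\,\cdots\,n)$. The number of such $z$ is at most
$\sum_{|h|<R}\fix(\zeta^hw')$. Each $\zeta^hw'$ is conjugate, by a constant, to
a shorter reduced word. The number of these words is bounded in terms of $R$
and $\ell$, so the induction hypothesis applies.
\end{proof}

Next we construct local moves on $\sigma=\rho[\lambda]$. They depend on a
number $0<\theta<1/2$ and on positive integers $T$ and $W$. Cut the positions
of $\rho$ into consecutive blocks of size $W$, the last one possibly shorter,
and do the same with the values. This divides the runs of $\sigma$ into
\emph{columns} and \emph{rows}. A \emph{tile} is the intersection of a column
and a row.

A tile is \emph{large} if it contains at least $\theta W$ runs. Thus a column
has at most $1/\theta$ large tiles. Let $b_1,\dots,b_h$ be the runs of a large
tile, from left to right. Its \emph{candidates} are the disjoint pairs
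$(b_i,b_{h+1-i})$ with $1\le i\le\theta h$. Its \emph{inner points} are the
points of its other runs.

A large tile is \emph{good} if some candidate has total length $T+1$, and its
column and its row each contain at most $2W$ points of $\sigma$. The first
candidate of total length $T+1$ is then the \emph{slider} of the tile. All
inner points lie between the two runs of the slider in position.

\begin{lem}\label{l-good}
For every $\eps>0$ there is $\theta$ with the following property. For every $T$
and all sufficiently large $W$, it is rare that more than $\eps n$ points of
$\sigma$ fail to be inner points of good tiles.
\end{lem}

\begin{proof}
Fix $\rho$ of length at most $n$, with $n\ge W$, and work under
$\QQ(\,\cdot\mid\rho)$. We first count the runs that do not consist of inner
points of a good tile.

The matrix of nonempty tiles avoids $\tau$. By the Marcus--Tardos theorem, the
tiles that are not large contain at most
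$\theta Wc_\tau\lceil n/W\rceil\le2c_\tau\theta n$ runs. The candidates contain
at most $2\theta n$ runs.

Let $p_T>0$ be the probability that two run lengths add up to $T+1$. By
\eqref{e-geom}, a given column or row has more than $2W$ points with
probability at most $3^W2^{-2W}$. So a large tile fails to be good with
probability at most
$$
(1-p_T)^{\lfloor\theta^2W\rfloor}+2(3/4)^W,
$$
which is less than $\theta$ for large $W$. The number of runs in large tiles
that are not good therefore has mean at most $\theta n$. It changes by at most
$2W$ when one run length is changed. By McDiarmid's inequality it is at most
$2\theta n$, except with exponentially small probability.

There are then at most $\theta'n$ exceptional runs, where
$\theta'=(2c_\tau+4)\theta$. By \eqref{e-geom}, the probability that some set
of at most $\theta'n$ runs has total length greater than $\eps n$ is at most
$$
\sum_{i\le\theta'n}\binom ni3^i2^{-\eps n}
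\le\Bigl((3e/\theta')^{\theta'}2^{-\eps}\Bigr)^n .
$$
This is exponentially small when $\theta$ is small enough in terms of $\eps$
and $\tau$. Now apply Lemma \ref{l-transfer}.
\end{proof}

We return to the uniform measure. For a good tile $\Gamma$, let
$t_\Gamma\in[T]$ be the length of the left run of its slider. Changing
$t_\Gamma$, while keeping the total length $T+1$, preserves the length of
$\sigma$. It also preserves the total length of every candidate, column and
row. So it changes neither the good tiles nor their sliders.

Let $\FF$ be the information consisting of $\rho$, the sliders, the lengths of
all other runs, and all the permutations $\sigma_{s'}$ with $s'\ne s$. By
Proposition \ref{p-skel}, given $\FF$, the numbers $t_\Gamma$ are independent
and uniform on $[T]$. Let $G$ be the number of closed paths that are
$2W$-separated and whose pivot is an inner point of a good tile.

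\begin{lem}\label{l-slide}
For every positive integer $B$ we have
$$
\EE(G\mid\FF)\le\frac{Bn}{\theta T}+\frac2B\,\EE(D_T(\sigma)\mid\FF).
$$
\end{lem}

\begin{proof}
Fix a good tile $\Gamma$, and condition also on the other sliders. Write
$\sigma^t$ for the permutation obtained when $t_\Gamma=t$. The column of
$\Gamma$ occupies an interval of positions that does not depend on $t$. Let
$n_\Gamma\le2W$ be its size. Likewise the row occupies a fixed interval of at
most $2W$ values. Points outside this column and this row do not move when $t$
varies; call them \emph{outer}.

Let $M$ be the set of lattice points $(x,y)$ with the following property: $x$
is a position of the column, and if step $f$ used $(x,y)$, the other $\ell-1$
steps would close the path using no points of $\sigma$ but outer ones. The set
$M$ does not depend on $t$. All the maps involved are injective, so $x$
determines $y$, and $|M|\le n_\Gamma$. If a $2W$-separated closed path has its
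pivot in $\Gamma$, then its other steps use only outer points of $\sigma$.
Hence its pivot belongs to $M$.

Identify an inner point $p$ of $\Gamma$ by its run and its rank in that run.
When $t$ increases by $1$, the left run of the slider gains a point and the
right run loses one. So $p$ moves by a vector $(1,e_p)$, where
$e_p\in\{-1,0,1\}$ does not depend on $t$.

For a lattice point $z$, let $N_z$ be the number of $t\in[T]$ for which $z$ is
an inner point of $\Gamma$ in $\sigma^t$. Suppose that $z$ is occupied by $p$
in $\sigma^t$ and by $q$ in $\sigma^{t'}$, with $t'\ne t$. Then in $\sigma^t$
the point $q$ is at
$$
z+(t-t')(1,e_q).
$$
Distinct points of a permutation have distinct values, so $e_q\ne0$. Thus $p$
and $q$ form a diagonal pair of $\sigma^t$ of width less than $T$. Moreover,
$t$ and the ordered pair $(p,q)$ determine $z$ and $t'$. Let $D_\Gamma$ be the
number of diagonal pairs of width at most $T$ with both points in $\Gamma$. We
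obtain
$$
\sum_zN_z(N_z-1)\le2\sum_{t=1}^TD_\Gamma(\sigma^t).
$$

Every nonnegative integer $N$ satisfies $N\le B+N(N-1)/B$. The expected number
of paths counted by $G$ with pivot in $\Gamma$ is therefore at most
$$
\frac1T\sum_{z\in M}N_z
\le\frac{Bn_\Gamma}{T}+\frac2B\cdot\frac1T\sum_{t=1}^TD_\Gamma(\sigma^t).
$$
Average over the other sliders and sum over $\Gamma$. Since
$\sum n_\Gamma\le n/\theta$ and $\sum D_\Gamma\le D_T$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-word}]
Let $0<\eps<1$. We choose the parameters in the following order.
\begin{enumerate}
\item Take $\theta$ from Lemma \ref{l-good}.
\item Take $T\ge1/(\eps\theta)$ so large that $D_T>\eps^2\theta Tn$ is rare.
This is possible by Proposition \ref{p-diag}.
\item Take $W$ so large that Lemma \ref{l-good} applies.
\end{enumerate}
Let $Y_1$ be the number of closed paths that are not $2W$-separated. Let $Y_2$
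be the number of points of $\sigma$ that are not inner points of good tiles.
Then
$$
\fix w\le G+Y_1+Y_2 .
$$
By Lemmas \ref{l-sep} and \ref{l-good}, the events $Y_1>\eps n$ and
$Y_2>\eps n$ are rare.

Suppose that $0\le Y\le Kn$ and that $Y>\delta n$ is rare, where $K$ and
$\delta$ are positive constants. We have
$\EE(Y\mid\FF)\le\delta n+Kn\,\PP(Y>\delta n\mid\FF)$. By Markov's inequality,
it is rare that $\EE(Y\mid\FF)>2\delta n$. Consequently, outside a rare event
determined by $\FF$,
$$
\EE(Y_1\mid\FF)\le2\eps n,\quad \EE(Y_2\mid\FF)\le2\eps n,\quad
\EE(D_T\mid\FF)\le2\eps^2\theta Tn .
$$
Apply Lemma \ref{l-slide} with $B=\lceil\eps\theta T\rceil\le2\eps\theta T$.
It gives $\EE(G\mid\FF)\le2\eps n+4\eps n$, and so
$\EE(\fix w\mid\FF)\le10\eps n$.

Given $\FF$, the number $\fix w$ is a function of the independent variables
$t_\Gamma$. Changing one of them moves at most $4W$ points of $\sigma$, so it
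changes $\fix w$ by at most $4W\ell$. Outside the rare event above, McDiarmid's
inequality yields
$$
\PP(\fix w\ge11\eps n\mid\FF)\le\exp\bigl(-\eps^2n/(8W^2\ell^2)\bigr).
$$
Thus $\fix w\ge11\eps n$ is rare. As $\eps$ is arbitrary, the induction is
complete.
\end{proof}

\section{Further remarks}\label{s-rem}

The bounds in Theorems \ref{t-cyc} and \ref{t-word} are exponential, so they
survive conditioning on any event of probability $e^{-o(n)}$. In particular,
every subset of $\Sym_n(\tau)$ of size $L^{n-o(n)}$ consists almost entirely of
permutations with $o(n)$ cycles.

In the definition of a reduced word we cannot allow a constant to stand between
inverse letters. Fix $0<\delta<1/L$. The run lengths \eqref{e-geom} have mean
$L/(L-1)$. By Chernoff's bound and Lemma \ref{l-transfer}, it is therefore rare
that the skeleton of $\sigma$ has more than $(1-\delta)n$ points. So $\sigma$
has at least $\delta n$ bonds outside a rare event. Each bond gives a fixed
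point of $\zeta^{-1}\sigma^{-1}\zeta\sigma$ or of
$\zeta^{-1}\sigma^{-1}\zeta^{-1}\sigma$, where $\zeta=(1\,2\,\cdots\,n)$. Thus
$\sigma$, unlike a uniform permutation, is not asymptotically free from every
deterministic sequence of permutations.

We have not proved the theorems for all patterns. Tameness was used only in
Propositions \ref{p-skel} and \ref{p-sum}, so the theorems hold for every
pattern of length at least three that satisfies these two statements. We expect
the conclusion for the other patterns too, but there are two obstacles. When
$\tau$ has bonds of both kinds, the intruders in Proposition \ref{p-diag} may
be points that cannot be replaced by runs. For the patterns excluded by (b),
such as $645231$, we do not know whether $\sum s_nL^{-n}$ converges.

Finally, the method does not give the true order of the number of fixed points.
For $231$ that order is $n^{1/4}$ \cite{MP,HRS1}. It is natural to ask whether
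$\EE\cyc\sigma=O(n^{1-\delta})$, for some $\delta=\delta(\tau)>0$, for every
pattern of length at least three.

\begin{thebibliography}{99}

\bibitem{Ar} R. Arratia, On the Stanley--Wilf conjecture for the number of
permutations avoiding a given pattern, \emph{Electron. J. Combin.} 6 (1999), N1.

\bibitem{AM} M. Atapour and N. Madras, Large deviations and ratio limit theorems
for pattern-avoiding permutations, \emph{Combin. Probab. Comput.} 23 (2014),
161--200.

\bibitem{BBEP} D. Bevan, R. Brignall, A. Elvey Price and J. Pantone, A
structural characterisation of Av(1324) and new bounds on its growth rate,
\emph{European J. Combin.} 88 (2020), 103115.

\bibitem{Bo} M. B\'ona, Supercritical sequences, and the nonrationality of most
principal permutation classes, \emph{European J. Combin.} 83 (2020), 103020.

\bibitem{BC} M. B\'ona and M. Cory, Cyclic permutations avoiding pairs of
patterns of length three, \emph{Discrete Math. Theor. Comput. Sci.} 21:2 (2019),
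\#8.

\bibitem{El} S. Elizalde, Fixed points and excedances in restricted
permutations, \emph{Electron. J. Combin.} 18(2) (2012), P29.

\bibitem{GR} I. M. Gessel and C. Reutenauer, Counting permutations with given
cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64 (1993),
189--215.

\bibitem{HX} G.-N. Han and G. Xin, Permutations with extremal number of fixed
points, \emph{J. Combin. Theory Ser. A} 116 (2009), 449--459.

\bibitem{HRS1} C. Hoffman, D. Rizzolo and E. Slivken, Pattern-avoiding
permutations and Brownian excursion, Part II: fixed points, \emph{Probab. Theory
Related Fields} 169 (2017), 377--424.

\bibitem{HRS2} C. Hoffman, D. Rizzolo and E. Slivken, Scaling limits of
permutations avoiding long decreasing sequences, preprint (2019).

\bibitem{Ka} I. Kaplansky, The asymptotic distribution of runs of consecutive
elements, \emph{Ann. Math. Statist.} 16 (1945), 200--203.

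\bibitem{Ke} H. Kesten, On the number of self-avoiding walks, \emph{J. Math.
Phys.} 4 (1963), 960--969.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the
Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in
\emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MP} S. Miner and I. Pak, The shape of random pattern-avoiding
permutations, \emph{Adv. in Appl. Math.} 55 (2014), 86--130.

\bibitem{Ni} A. Nica, Asymptotically free families of random unitaries in
symmetric groups, \emph{Pacific J. Math.} 157 (1993), 295--310.

\bibitem{PR} J. Park and D. Rizzolo, Limit theorems for fixed point biased
pattern avoiding involutions, arXiv:2512.25006.

\bibitem{Re} A. Regev, Asymptotic values for degrees associated with strips of
Young diagrams, \emph{Adv. Math.} 41 (1981), 115--136.

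\bibitem{RSZ} A. Robertson, D. Saracino and D. Zeilberger, Refined restricted
permutations, \emph{Ann. Comb.} 6 (2002), 427--444.

\bibitem{St} R. P. Stanley, Alternating permutations and symmetric functions,
\emph{J. Combin. Theory Ser. A} 114 (2007), 436--460.

\bibitem{Va} V. Vatter, An assortment of problems in permutation patterns:
unimodality, equivalence, derangements, and sorting, \emph{Discrete Math. Theor.
Comput. Sci.} 28:1 (2026), \#10.

\end{thebibliography}

\end{document}
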